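\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\length}{length}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}

\begin{document}

\title{Loops and Clusters in Trixor Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Trixor percolation} is a random coloring of the triangular lattice: every lattice line receives a random bit, and every vertex receives the sum modulo $2$ of the bits on its three lines. The model is a relative of corner percolation, whose critical exponents Pete computed from an exact description of its loops. No such description is known for trixor. We prove that its critical exponents nevertheless exist and satisfy the same scaling relation. There is a constant $\gamma\in(0,1/2)$ such that the cluster of the origin reaches distance $n$ with probability $n^{-\gamma+o(1)}$, and the loops of diameter about $n$ have mean length $n^{\delta+o(1)}$, where $\gamma+\delta=3/2$. We also show that, almost surely, the longest loop and the largest cluster in a ball of radius $n$ both have size $n^{\delta+o(1)}$.
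\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ordinary percolation uses about $n^2$ coin flips to color a region of diameter $n$. A \emph{linear entropy} model makes do with about $n$, one for each lattice line. Since every coin then acts along an entire line, no local modification of the picture is possible, and most of the usual tools of percolation theory are lost. Such models can still produce large fractal loops. This article concerns one of the simplest of them, the \emph{trixor} model of Benjamini (see \cite[Section~7]{Pete}).

Here is the construction. We work in the plane $\Pi=\{x\in\mathbb R^3:x_1+x_2+x_3=0\}$ and measure distances and diameters with the norm $|x|=\max_i|x_i|$. The closed ball $B(v,r)$ is a regular hexagon, and we abbreviate $B(0,r)$ to $B(r)$. The lines $x_i=j$, for $i\in\{1,2,3\}$ and $j\in\mathbb Z$, cut $\Pi$ into the triangles of the triangular lattice $\TT=\Pi\cap\mathbb Z^3$. Give the line $x_i=j$ a label $\xi_i(j)\in\{0,1\}$, with all labels uniform and independent, and give the vertex $v\in\TT$ the color
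\[\xi_1(v_1)+\xi_2(v_2)+\xi_3(v_3)\pmod 2.\]
A \dfn{cluster} is a maximal connected set of vertices of one color. In each triangle that sees both colors, draw the segment joining the midpoints of its two bichromatic edges. These segments link up into disjoint curves called \dfn{contours}. A closed contour is a \dfn{loop}, and its \dfn{length} is its number of segments.

Trixor was modeled on T\'oth's \emph{corner percolation}, which is built from the two families of lines in the square lattice. The main result about that model is the following.

\begin{theorem}[Pete~\cite{Pete}]\label{thm:pete}
In corner percolation, the loop through the origin has diameter greater than $n$ with probability $n^{-\gamma_0+o(1)}$, and a typical loop of diameter $n$ has expected length $n^{\delta_0+o(1)}$, where $\gamma_0=(5-\sqrt{17})/4$ and $\delta_0=(1+\sqrt{17})/4$. In particular, $\gamma_0+\delta_0=3/2$.
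\end{theorem}

Pete's proof matches loops with pairs of random walk excursions and then analyzes an exact recursion. Dalang and Mountford \cite{DM} studied a related exponent for additive Brownian motion, the scaling limit of this model, and Marchand, Marcovici, and Siest \cite{MMS} treated biased labels. All of these works concern two families of lines.

Angel and Schramm observed that trixor also has a height function, a sum of three random walks, and this is enough to see that its clusters are finite. Pete \cite[Section~7]{Pete} discussed the problem of extending Theorem~\ref{thm:pete} to trixor and explained that an exact description of the contours appears to be harder to obtain. To our knowledge, even the existence of the exponents has remained open. We prove that they exist and that their sum is again $3/2$.

Fix a triangle $\Delta_0$ that has the origin as a vertex. Let $\theta(n)$ be the probability that the cluster of the origin contains a vertex $v$ with $|v|\geq n$.

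\begin{theorem}\label{thm:tail}
There is a constant $\gamma$ with $0<\gamma<1/2$ such that $\theta(n)=n^{-\gamma+o(1)}$. The probability that $\Delta_0$ is crossed by a contour of diameter at least $n$ is also $n^{-\gamma+o(1)}$.
\end{theorem}

To speak of typical loops, let $\mathcal L_n(R)$ be the set of loops in $B(R)$ with diameter in $[n,3n]$. The ball $B(R)$ consists of $6R^2$ triangles, so we define the \dfn{density} and the \dfn{mean length} of these loops by
\[\rho(n)=\lim_{R\to\infty}\frac{\EE|\mathcal L_n(R)|}{6R^2}\qquad\text{and}\qquad\Lambda(n)=\lim_{R\to\infty}\frac{\EE\sum_{L\in\mathcal L_n(R)}\length(L)}{\EE|\mathcal L_n(R)|}.\]

\begin{theorem}\label{thm:mean}
We have $\rho(n)=n^{-3/2+o(1)}$ and $\Lambda(n)=n^{\delta+o(1)}$, where $\delta=3/2-\gamma$.
\end{theorem}

The first estimate agrees with the prediction of Kondev and Henley \cite{KH} for the number of contour loops on a rough surface. The second says that $\delta$, which lies strictly between $1$ and $3/2$, is the dimension of a large loop in an averaged sense. Our last theorem shows that $\delta$ can also be read off from a single sample.

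\begin{theorem}\label{thm:largest}
Almost surely, the longest loop contained in $B(n)$ has length $n^{\delta+o(1)}$, and the largest cluster contained in $B(n)$ has $n^{\delta+o(1)}$ vertices. Moreover, the cluster of the origin has at least $s$ vertices with probability $s^{-\gamma/\delta+o(1)}$.
\end{theorem}

\begin{remark}
We do not determine the numerical value of $\gamma$. Our proof characterizes it as a crossing exponent for a sum of three Brownian motions (Proposition~\ref{prop:limit}).
\end{remark}

Section~\ref{sec:basic} recalls the height function. In Section~\ref{sec:count}, we count large loops with the help of Sperner's theorem. In Section~\ref{sec:flatten}, we separate scales by \emph{flattening} three strips, and we construct $\gamma$. Section~\ref{sec:lengths} deals with lengths and completes the proofs of the three theorems. We close with some questions in Section~\ref{sec:open}.

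\section{The height function and basic estimates}\label{sec:basic}

The \dfn{signs} $s_i(j)=(-1)^{\xi_i(j)+\xi_i(j+1)}$ are independent and uniform. Let $S_i\colon\mathbb R\to\mathbb R$ be the continuous function with $S_i(0)=0$ that has slope $s_i(j)$ on $[j,j+1]$. The \dfn{height} of a point $x\in\Pi$ is
\[H(x)=S_1(x_1)+S_2(x_2)+S_3(x_3).\]

\begin{proposition}[Angel and Schramm; see \cite{Pete}]\label{prop:height}
The function $H$ is affine on each triangle and even at each vertex. Adjacent vertices have equal heights if they have the same color, and their heights differ by $2$ otherwise. Consequently, $H$ is constant on clusters, and the contours are the components of the sets $\{H=t\}$ with $t$ odd.
\end{proposition}

\begin{proof}
The first assertion holds because $S_i(j)\equiv j\pmod2$ and $v_1+v_2+v_3=0$. Raising $v_i$ by $1$ and lowering $v_j$ by $1$ changes the height by $s_i(v_i)-s_j(v_j-1)$. This vanishes exactly when $\xi_i(v_i)+\xi_i(v_i+1)+\xi_j(v_j-1)+\xi_j(v_j)$ is even, that is, when the color is unchanged.
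\end{proof}

\begin{example}\label{ex:cone}
If $S_i(s)=|s|$ for each $i$, then $H(x)=|x_1|+|x_2|+|x_3|=2|x|$. The contours are concentric hexagons.
\end{example}

We say that the ball $B(v,r)$ \dfn{sees} the signs of $S_i$ on $[v_i-r,v_i+r]$, for $i=1,2,3$. These signs determine the contours and the height differences inside the ball. The law of the contours and clusters is invariant under lattice translations, permutations of the coordinates, and $x\mapsto-x$. Also, $H$ and $-H$ have the same law.

Consider the edges crossed by a contour $L$. Their endpoints on a given side of $L$ all belong to one cluster, which we say \dfn{borders} $L$. Each of the two bordering clusters comes within distance $1$ of every point of $L$. If $L$ is a loop, then each has at least $\length(L)/6$ vertices, and one of them lies inside $L$.

Let $q(n)$ be the probability that $\Delta_0$ is crossed by a loop with diameter in $[n,3n]$. Sharing a unit of mass equally among the triangles of each such loop shows that $\rho(n)$ is the expected mass received by $\Delta_0$. In particular, the limits defining $\rho$ and $\Lambda$ exist, and
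\begin{equation}\label{eq:ratio}
\Lambda(n)=q(n)/\rho(n).
\end{equation}
If a contour crosses $\Delta_0$, then the cluster of the origin borders it. Hence, for $n\geq6$,
\begin{equation}\label{eq:sandwich}
q(n)\leq\PP[\Delta_0\text{ is crossed by a contour of diameter at least }n]\leq\theta(n/3).
\end{equation}

We write $c$ and $C$ for positive constants that may change from line to line. An event holds \dfn{with overwhelming probability} if it fails with probability $O(n^{-A})$ for every fixed $A$. For instance, Hoeffding's inequality shows that with overwhelming probability
\begin{equation}\label{eq:modulus}
|H(u)-H(v)|\leq\sqrt{|u-v|}\,\log n\qquad\text{for all vertices }u,v\in B(10n).
\end{equation}

Let $W_1,W_2,W_3$ be independent two-sided standard Brownian motions, and put
\[F(x)=W_1(x_1)+W_2(x_2)+W_3(x_3).\]
Koml\'os,,Major, and Tusn\'ady \cite{KMT} showed that a simple random walk $S$ and a Brownian motion $W$ can be coupled so that $\PP[\max_{j\leq N}|S(j)-W(j)|>C\log N+x]\leq Ce^{-cx}$ for all $x>0$. Thus, for each $n$, there is a coupling in which, with overwhelming probability,
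\begin{equation}\label{eq:kmt}
|H-F|\leq\log^2n\quad\text{on }B(10n).
\end{equation}

\section{Counting large loops}\label{sec:count}

The height function takes about $\sqrt n$ values in $B(n)$. This section shows that each value accounts for only a few loops of diameter about $n$. The lower bound is a variant of an argument from \cite[Section~2]{Pete}.

\begin{lemma}\label{lem:cone}
For large $n$, we have $\PP[\,|\mathcal L_n(2n)|\geq\sqrt n/3\,]\geq c$.
\end{lemma}

\begin{proof}
We ask the walks to imitate Example~\ref{ex:cone}. By Donsker's theorem, with probability at least $c$, each $S_i(s)$ is within $\sqrt n/100$ of $|s|/\sqrt n$ for all $|s|\leq2n$. Then $H(x)$ is within $3\sqrt n/100$ of $2|x|/\sqrt n$ on $B(2n)$. For each odd $t\in[1.5\sqrt n,2.5\sqrt n]$, we have $H<t$ on $B(0.7n)$ and $H>t$ where $1.3n\leq|x|\leq2n$. Some loop of height $t$ separates these two regions, and its diameter is between $1.4n$ and $2.6n$.
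\end{proof}

The expected number of loops in $\mathcal L_n(2n)$ is at most $24n^2\rho(n)$, and their expected total length is at most $24n^2q(n)$. Each of them has length at least $n$, so
\begin{equation}\label{eq:easy}
\rho(n)\geq cn^{-3/2}\qquad\text{and}\qquad q(n)\geq cn^{-1/2}.
\end{equation}

For the upper bound, we must rule out a large number of long thin loops at a single height. Define the \dfn{hill} of a vertex $v$ to be the component of $v$ in the subgraph of $\TT$ induced by $\{z:H(z)\geq H(v)\}$. The next lemma says that a wide hill is very likely to be tall.

\begin{lemma}[Wide hills are tall]\label{lem:hill}
Let $h$ and $j$ be positive integers. The probability that the hill of the origin contains a vertex $z$ with $|z|\geq4h^2j$, but no vertex of height at least $2h$, is at most $6\cdot2^{-j}$.
\end{lemma}

\begin{proof}
For an integer $\ell\geq0$, let $U_\ell$ be the component of the origin in the subgraph induced by $\{z:H(z)\geq0,\ z_1\leq\ell\}$. Let $A_\ell$ be the event that $U_\ell$ meets the line $x_1=\ell$ and that $H<2h$ on $U_\ell$. These events decrease with $\ell$. Put $w=4h^2$. By the symmetry among the six functions $\pm x_i$, it suffices to show that $\PP[A_{jw}]\leq2^{-j}$.

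Condition on $S_2$, on $S_3$, and on the restriction of $S_1$ to $(-\infty,\ell]$. This determines whether $A_\ell$ occurs. The event $A_{\ell+w}$ now corresponds to a set $\mathcal A\subseteq\{-1,1\}^w$ of choices for the next $w$ signs of $S_1$. Suppose that $\sigma,\sigma'\in\mathcal A$ satisfy $\sigma\leq\sigma'$ coordinatewise and differ in $d$ places. Passing from $\sigma$ to $\sigma'$ does not decrease any height, so it can only enlarge $U_{\ell+w}$. Under $\sigma$, this set contains a vertex on the line $x_1=\ell+w$. Under $\sigma'$, the same vertex is still in $U_{\ell+w}$ and has height at least $2d$. Hence $d<h$.

It follows that every chain in $\mathcal A$ has at most $h$ elements, so $\mathcal A$ is a union of $h$ antichains. As in Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erdos}, Sperner's theorem gives
\[|\mathcal A|\leq h\binom{w}{w/2}\leq\frac{h}{\sqrt w}\,2^w=2^{w-1}.\]
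Thus $\PP[A_{\ell+w}]\leq\PP[A_\ell]/2$, and the lemma follows by iteration.
\end{proof}

\begin{proposition}\label{prop:count}
With overwhelming probability, $B(5n)$ contains at most $C\sqrt n\log^9n$ loops of diameter at least $n$. Consequently, $\rho(n)=n^{-3/2+o(1)}$.
\end{proposition}

\begin{proof}
By the symmetry between $H$ and $-H$, we need only count loops whose inner bordering cluster is the higher one. Given such a loop $L$, choose a vertex $v$ of that cluster, and let $U(L)$ be its hill. The hill cannot cross $L$, so it lies inside $L$. It also contains a vertex at distance at least $n/3$ from $v$.

Set $h=\lfloor\sqrt n/\log n\rfloor$. By Lemma~\ref{lem:hill} and a union bound over $v\in B(5n)$, with overwhelming probability every such hill contains a vertex $z$ with $H(z)\geq H(v)+2h$. By \eqref{eq:modulus}, it then contains all vertices within distance $h^2/\log^2n$ of $z$. So $|U(L)|\geq cn^2/\log^8n$.

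Let $L$ and $L'$ be distinct loops of this kind with the same height. Their hills are equal or disjoint. If they were equal, then one loop, say $L'$, would lie inside the other. But the inner endpoints of the edges crossed by $L$ belong to $U(L)$ and lie outside $L'$, a contradiction. Hence each height contributes at most $C\log^8n$ loops. By \eqref{eq:modulus}, there are at most $C\sqrt n\log n$ heights to consider.

The number of loops in $B(5n)$ is always $O(n^2)$, so the same bound holds in expectation. Every loop of diameter at most $3n$ that meets $B(n)$ lies in $B(5n)$, and therefore $6n^2\rho(n)\leq C\sqrt n\log^9n$. The matching lower bound is \eqref{eq:easy}.
\end{proof}

\section{Flattening and shifting}\label{sec:flatten}

We now construct $\gamma$. The natural plan is to cut a large annulus into two smaller ones and multiply their crossing probabilities. The obstacle is that the signs seen by the inner annulus also act on three strips running through the outer one. We will erase their effect and allow the crossings a margin of error. We will then show that this margin does not change the exponent.

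For $0<r<R$, an \dfn{$(r,R)$-crossing} is a continuous path in $\{r\leq|x|\leq R\}$ that joins the two boundary components. For a continuous function $f\colon\Pi\to\mathbb R$, set
\[M(f;r,R)=\sup_\alpha\min_{x\in\alpha}f(x)\qquad\text{and}\qquad a(f;r,R)=\min\{M(f;r,R),M(-f;r,R)\},\]
where $\alpha$ ranges over all $(r,R)$-crossings. We call $a(f;r,R)$ the \dfn{clearance} of $f$. It is positive exactly when both $\{f>0\}$ and $\{f<0\}$ contain crossings. The clearance can only increase when the annulus shrinks, and it changes by at most $d$ when $f$ changes by at most $d$.

Write $a(r,R)=a(F;r,R)$. Brownian scaling says that the families $(a(\lambda r,\lambda R))_{r,R}$ and $(\sqrt\lambda\,a(r,R))_{r,R}$ have the same law. Define a nonincreasing function $p$ by
\[p(K)=\PP[a(1,K)\geq-1]\quad\text{for }K>1,\]
and $p(K)=1$ for $K\leq1$. Increasing the inner radius from $r$ to $u^2r$ and rescaling gives
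\begin{equation}\label{eq:margin}
\PP[a(r,R)\geq-u\sqrt r\,]\leq p\bigl(R/(u^2r)\bigr)\qquad\text{for }u\geq1.
\end{equation}

\begin{lemma}\label{lem:apriori}
For every fixed $A$, we have $\theta(n)\leq p(n/\log^4n)+O(n^{-A})$. Moreover, $p(K)\geq1/K$ for large $K$, and $p(K)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
If the cluster of the origin reaches distance $n$, then $H$ vanishes on a $(1,n)$-crossing. When \eqref{eq:kmt} holds, this forces $a(1,n)\geq-\log^2n$. The first claim now follows from \eqref{eq:margin}. The second follows from the first, since $\theta(n)\geq cn^{-1/2}$ by \eqref{eq:sandwich} and \eqref{eq:easy}.

For the third, put $Z_k=2^{-k/2}\min_{|x|=2^k}F(x)$. The probability that $Z_k\geq1$ is positive and independent of $k$, so $\PP[\limsup_kZ_k\geq1]>0$. Altering the increments of the $W_i$ on a bounded interval changes $F$ by a bounded function, which does not affect $\limsup_kZ_k$. By the zero--one law, $\limsup_kZ_k\geq1$ almost surely. So $F>1$ on the boundary of some ball $B(2^k)$, and $a(1,K)<-1$ for all $K>2^k$.
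\end{proof}

To \dfn{flatten} $W_i$ at scale $r$, replace it with
\[W_i^{(r)}(s)=\begin{cases}W_i(s)-W_i(r)&\text{if }s>r,\\0&\text{if }|s|\leq r,\\W_i(s)-W_i(-r)&\text{if }s<-r.\end{cases}\]
The field $F_r(x)=\sum_iW_i^{(r)}(x_i)$ is independent of the restriction of $F$ to $B(r)$. Everywhere in the plane,
\begin{equation}\label{eq:flat}
|F-F_r|\leq D_r,\qquad\text{where}\quad D_r=\sum_i\max_{|s|\leq r}|W_i(s)|.
\end{equation}
The quantity $\tau(u)=\PP[D_r>u\sqrt r\,]$ does not depend on $r$, and it is at most $Ce^{-cu^2}$.

\begin{lemma}[Flattening]\label{lem:flatten}
For $1<r<R$ and $u\geq1$, we have $p(R)\leq p(r)\,p\bigl(R/(9u^2r)\bigr)+2\tau(u)$.
\end{lemma}

\begin{proof}
Let $E(r,R)$ be the event that $a(F_r;r,R)\geq-2u\sqrt r$. By \eqref{eq:flat},
\begin{equation}\label{eq:outer1}
\{a(1,R)\geq-1\}\subseteq E(r,R)\cup\{D_r>u\sqrt r\}.
\end{equation}
Using \eqref{eq:flat} again, followed by \eqref{eq:margin}, we find that
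\begin{equation}\label{eq:outer2}
\PP[E(r,R)]\leq\PP[a(r,R)\geq-3u\sqrt r\,]+\tau(u)\leq p\bigl(R/(9u^2r)\bigr)+\tau(u).
\end{equation}
Finally, $a(1,R)\geq-1$ implies $a(1,r)\geq-1$, and the latter event is independent of $E(r,R)$.
\end{proof}

We will use a theorem of de Bruijn and Erd\H{o}s \cite{dBE}: if nonnegative numbers $\sigma_j$ satisfy $\sigma_{j+l}\leq\sigma_j+\sigma_l+g(j+l)$, where $g$ is nonnegative and nondecreasing and $\sum_jg(j)/j^2<\infty$, then $\sigma_j/j$ converges.

\begin{proposition}\label{prop:limit}
There is a constant $\gamma>0$ such that $p(K)=K^{-\gamma+o(1)}$.
\end{proposition}

\begin{proof}
Put $\psi(s)=-\log p(e^s)-1$. By Lemma~\ref{lem:apriori}, this nondecreasing function tends to infinity and satisfies $\psi(s)\leq s$ for large $s$. Apply Lemma~\ref{lem:flatten} with $u=s+t$, $r=e^s$, and $R=9u^2e^{s+t}$. If $s$ and $t$ are at least some large integer $s_0$, then $2\tau(u)\leq e^{-u}\leq p(e^s)p(e^t)$ and $\log(9u^2)\leq\sqrt u$. We obtain
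\[\psi\bigl(s+t+\sqrt{s+t}\,\bigr)\geq\psi(s)+\psi(t).\]
Let $\sigma_j$ be the least integer $s\geq s_0$ with $\psi(s)\geq j$. Then $\sigma_j\geq j$ and
\[\sigma_{j+l}\leq\sigma_j+\sigma_l+\sqrt{\sigma_j+\sigma_l}+1.\]
In particular, $\sigma_{2j}\leq2\sigma_j(1+2/\sqrt j)$. Iterating along the powers of $2$ gives $\sigma_j\leq Cj$. We can therefore take $g(j)=C\sqrt j$ in the theorem of de Bruijn and Erd\H{o}s, so $\sigma_j/j$ converges to a limit in $[1,C]$. Calling this limit $1/\gamma$, we conclude that $\psi(s)/s\to\gamma$.
\end{proof}

A clearance of $-1$ does not produce a contour. The next lemma shows that once the inner radius is enlarged, the clearance is unlikely to be near $0$, even on the rare event that defines $p$. The proof shifts $F$ along a single Gaussian direction that neither the inner field nor the flattened field can detect.

\begin{lemma}[Shifting]\label{lem:shift}
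For $2<r<K\leq R$, $u\geq1$, and $h>0$, we have
\[\PP\bigl[a(1,K)\geq-1\text{ and }|a(r,R)|\leq h\bigr]\leq\frac{6h}{\sqrt r}\,p(r/2)\Bigl(p\bigl(K/(9u^2r)\bigr)+\tau(u)\Bigr)+\tau(u).\]
\end{lemma}

\begin{proof}
Let $\phi$ be the even continuous function that vanishes on $[0,r/2]$, has slope $1/\sqrt{3r}$ on $[r/2,r]$, and is constant on $[r,\infty)$. Then $Z=\sum_i\int\phi'\,dW_i$ is a standard normal variable whose covariance with $W_i(s)$ is $\phi(s)$. So $Z$ is independent of the processes $W_i^\circ=W_i-Z\phi$. Write $F=F^\circ+Z\Phi$, where $F^\circ(x)=\sum_iW_i^\circ(x_i)$ and $\Phi(x)=\sum_i\phi(x_i)$.

We have $\Phi(x)\geq\sqrt{r/12}$ whenever $|x|\geq r$. Thus, with the $W_i^\circ$ held fixed, $M(F;r,R)$ increases in $Z$ at rate at least $\sqrt{r/12}$, and $M(-F;r,R)$ decreases at least as quickly. The values of $Z$ for which either one lies in $[-h,h]$ are covered by two intervals of length $2h\sqrt{12/r}$. Hence
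\[\PP\bigl[\,|a(r,R)|\leq h\mid W_1^\circ,W_2^\circ,W_3^\circ\bigr]\leq6h/\sqrt r.\]

The function $\Phi$ vanishes on $B(r/2)$, and flattening at scale $r$ sends $\phi$ to zero. Therefore the two independent events $\{a(1,r/2)\geq-1\}$ and $E(r,K)$ are determined by the $W_i^\circ$. The lemma now follows from \eqref{eq:outer1} and \eqref{eq:outer2}, applied with $K$ in place of $R$.
\end{proof}

We are ready to return to the lattice.

\begin{proposition}\label{prop:q}
We have $q(n)=n^{-\gamma+o(1)}$ and $\theta(n)=n^{-\gamma+o(1)}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:apriori} and Proposition~\ref{prop:limit} give $\theta(n)\leq n^{-\gamma+o(1)}$. By \eqref{eq:sandwich}, it remains to bound $q(n)$ from below.

Fix $\varepsilon\in(0,1/10)$, and set $K=n^{1-3\varepsilon}$, $r=K^\varepsilon$, and $h=r^{1/4}$. Let $R_j=(1.2)^jK$, and let $J$ be the least index with $R_J\geq K^{1+2\varepsilon}$. Then $J=O(\log n)$, and $R_J\leq n$ for large $n$. The event $\{a(1,K)\geq-1\}$ has probability $K^{-\gamma+o(1)}$. We discard two parts of it.
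\begin{itemize}
\item The part on which $|a(r,R_j)|\leq h$ for some $j\leq J$ has probability at most $K^{-\gamma-\varepsilon/4+o(1)}$, by Lemma~\ref{lem:shift} with $u=\log K$.
\item The part on which $a(r,R_J)\geq-h$ has probability at most $p(R_J/r)=K^{-\gamma-\gamma\varepsilon+o(1)}$, by \eqref{eq:margin}.
\end{itemize}
On what remains, the sequence $a(r,R_0),\ldots,a(r,R_J)$ avoids $[-h,h]$. It starts above $h$, since $a(r,R_0)\geq-1$, and it ends below $-h$. So there is a deterministic index $j<J$ such that
\[\PP[a(r,R_j)>h\text{ and }a(r,R_{j+1})<-h]\geq K^{-\gamma-o(1)}\geq n^{-\gamma-o(1)}.\]
Rescale by $\lambda=1.2n/R_j\geq1$, and put $r'=\lambda r\leq2n^{4\varepsilon}$. Since $h$ is a positive power of $n$, the coupling \eqref{eq:kmt} shows that with probability at least $n^{-\gamma-o(1)}$,
\begin{equation}\label{eq:twoclear}
a(H;r',1.2n)>1\qquad\text{and}\qquad a(H;r',1.44n)<-1.
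\end{equation}

Assume \eqref{eq:twoclear}. We claim that some contour of height $1$ contains an $(r',1.2n)$-crossing. If not, then the union of $B(r')$ with the contours of height $1$ that meet it is a compact connected polygonal set in the interior of $B(1.2n)$. The outer boundary of a thin neighborhood of this set surrounds $B(r')$ and avoids $\{H=1\}$, so $H-1$ has constant sign on it. This is impossible, because it meets a crossing on which $H>1$ and another on which $H<-1$.

The contour provided by the claim contains no $(r',1.44n)$-crossing, since that would give $a(H;r',1.44n)\geq-1$. It is therefore a loop in $B(1.44n)$, and its diameter lies between $1.2n-r'\geq n$ and $2.88n$. This loop crosses one of the $O(n^{8\varepsilon})$ triangles that meet $B(r')$. Hence $q(n)\geq n^{-\gamma-8\varepsilon-o(1)}$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Lengths and sizes}\label{sec:lengths}

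From now on, $\delta=3/2-\gamma$. We already have everything needed for the mean length.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Combine \eqref{eq:ratio} with Propositions~\ref{prop:count} and~\ref{prop:q}.
\end{proof}

The bound \eqref{eq:easy} gives $\delta\geq1$. To make the inequality strict, we follow the strategy of Aizenman and Burchard \cite{AB}: a curve that is rarely straight must be long.

\begin{proposition}\label{prop:wiggle}
There is a constant $\eta>0$ such that, with probability tending to $1$, every loop in $B(2n)$ of diameter at least $n$ has length at least $n^{1+\eta}$.
\end{proposition}

\begin{proof}
In this proof we also use the Euclidean norm, which satisfies $|x|\leq\|x\|\leq\sqrt2\,|x|$ on $\Pi$, and the word ``distance'' refers to it. Fix a large integer $k$, and put $K=k^8$.

An \dfn{$r$-arc} is a piece of a contour that runs from a point $x$ until it first reaches a point $y$ at distance $r$ from $x$. Cut it greedily into consecutive $(r/K)$-arcs, its \dfn{children}, followed by a remainder that stays at distance less than $r/K$ from its own starting point. There are at least $K$ children, and we call the arc \dfn{straight} if there are exactly $K$. Every point $z$ of a straight arc satisfies $\|x-z\|+\|z-y\|\leq(1+3/K)r$, so it is within $2r/\sqrt K$ of the line through $x$ and $y$. Projecting onto this line, we see that every point of the segment $[x,y]$ is within $2r/\sqrt K$ of the arc.

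Set $r_j=K^j\sqrt n$ and $w_j=r_j/k^4$. Let $J$ be the largest index with $r_J\leq n/2$, so that $J\geq\log n/(3\log K)$ for large $n$. A scale $j\in\{1,\ldots,J\}$ is \dfn{straight at} a vertex $v$ if some straight $r_j$-arc starts within distance $2r_j$ of $v$. We claim that if $k$ is large enough, then
\begin{equation}\label{eq:straight}
\PP[\text{more than }J/2\text{ scales are straight at }v]=O(n^{-3}).
\end{equation}

We may take $v=0$ and assume \eqref{eq:kmt}. Let $G_j$ be the restriction of $F_{4r_{j-1}}$ to $B(4r_j)$. These fields use disjoint sets of Brownian increments, so they are independent. Consider the following three events.
\begin{enumerate}
\item[(I)] We have $D_{4r_{j-1}}>k\sqrt{w_j}=k^3\sqrt{r_{j-1}}$.
\item[(II)] The values of $G_j$ at some two points within distance $3w_j$ differ by more than $k\sqrt{w_j}$.
\item[(III)] There are points $z_0,z_k\in w_j\TT\cap B(4r_j)$ at distance at least $r_j/2$ such that the equally spaced points $z_0,z_1,\ldots,z_k$ satisfy $|G_j(z_l)-G_j(z_{l-1})|\leq6k\sqrt{w_j}$ for all $l$.
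\end{enumerate}
If scale $j$ is straight at $0$, then one of these events occurs. Indeed, choose $z_0,z_k\in w_j\TT$ within distance $w_j$ of the two ends of the straight arc. Each $z_l$ is then within $3w_j$ of the arc, on which $H$ takes a constant value $t$. If (I) and (II) fail, then $|G_j(z_l)-t|\leq2k\sqrt{w_j}+\log^2n\leq3k\sqrt{w_j}$, which gives (III).

A union bound over $O(k^4)$ intervals shows that (II) has probability at most $Ck^4e^{-ck^2}$. In (III), there are $O(k^{16})$ choices for the pair $(z_0,z_k)$, and in each pair some coordinate differs by at least $r_j/3$. The corresponding flattened Brownian motion contributes $k$ independent Gaussian increments, each with variance at least $r_j/(3k)-8r_{j-1}\geq r_j/(4k)$. Conditioning on the other two Brownian motions, we see that (III) has probability at most $Ck^{16}(C/\sqrt k)^k$. These constants do not depend on $k$. For large $k$, the probability of (II) or (III) is thus at most $e^{-k}$, and the probability that this happens at $J/4$ or more scales is at most $2^Je^{-kJ/4}$.

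To handle (I), put $Y_0=D_{4r_0}/\sqrt{r_0}$ and
\[Y_j=\frac1{\sqrt{r_j}}\sum_i\max_{|s|\leq4r_j}\bigl|W_i^{(4r_{j-1})}(s)\bigr|\qquad(j\geq1).\]
These variables are independent, and $\EE e^{Y_j}$ is bounded by an absolute constant $C$. Since $D_{4r_j}\leq\sum_{l\leq j}Y_l\sqrt{r_l}$, we have $\sum_{j<J}D_{4r_j}/\sqrt{r_j}\leq2\sum_{j<J}Y_j$. By Markov's inequality, the probability that (I) occurs at $J/4$ or more scales is at most $C^Je^{-k^3J/8}$. For large $k$, our two bounds sum to at most $2e^{-kJ/8}\leq2n^{-k/(192\log k)}$. This proves \eqref{eq:straight}.

With probability tending to $1$, then, at most $J/2$ scales are straight at each vertex of $B(3n)$. Suppose this is so, and let $L\subseteq B(2n)$ be a loop of diameter at least $n$. Choose an $r_J$-arc in $L$, and form the tree of its descendants down to the $r_0$-arcs. By considering the vertex nearest to the start of a leaf, we see that at least $J/2$ ancestors of the leaf have $K+1$ or more children. If we descend from the root by choosing uniformly random children, then we reach any given leaf with probability at most $K^{-J}(1+1/K)^{-J/2}$. The number of leaves is at least the reciprocal of this quantity. Each leaf has Euclidean length at least $r_0$, and each segment of $L$ has Euclidean length less than $1$. Hence
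\[\length(L)\geq r_J(1+1/K)^{J/2}\geq\frac{n}{2K}(1+1/K)^{J/2}\geq n^{1+\eta}\]
for a suitable $\eta>0$ and all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Both asymptotic formulas follow from Proposition~\ref{prop:q} and \eqref{eq:sandwich}. Lemma~\ref{lem:cone} and Proposition~\ref{prop:wiggle} give $24n^2q(n)\geq cn^{3/2+\eta}$, so $\gamma\leq1/2-\eta$.
\end{proof}

The strict inequality $\delta>1$ allows us to bound the sizes of all clusters at once, by an induction on scales. We need a simple case of the inequality of Rosenthal and Burkholder \cite{Burkholder}. Let $k\geq2$ be an integer, and let $Y_1,\ldots,Y_N\geq0$ be adapted to a filtration $(\mathcal F_j)$, with $\EE[Y_j\mid\mathcal F_{j-1}]\leq\alpha$ and $\EE Y_j^k\leq\beta^k$. Then
\begin{equation}\label{eq:rosenthal}
\|Y_1+\cdots+Y_N\|_k\leq C_k\bigl(N\alpha+N^{1/k}\beta\bigr),
\end{equation}
where $\|\cdot\|_k$ is the $L^k$ norm. Indeed, the partial sums $\Sigma_j$ satisfy $\Sigma_j^k-\Sigma_{j-1}^k\leq k2^k(Y_j\Sigma_{j-1}^{k-1}+Y_j^k)$. Taking expectations and summing gives $\|\Sigma_N\|_k^k\leq k2^k(N\alpha\|\Sigma_N\|_k^{k-1}+N\beta^k)$, which implies \eqref{eq:rosenthal}.

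\begin{proposition}\label{prop:upper}
Fix $\varepsilon>0$. With overwhelming probability, every cluster contained in $B(n)$ has at most $n^{\delta+\varepsilon}$ vertices, and every loop contained in $B(n)$ has length at most $6n^{\delta+\varepsilon}$.
\end{proposition}

\begin{proof}
The statement for loops follows from the statement for their inner bordering clusters. For a vertex $v$ and a positive integer $m$, put
\[b(v,m)=S_1(v_1-3m)+S_2(v_2-3m)+S_3(v_3+3m).\]
Let $X(v,m,t)$ be the number of vertices $z\in B(v,m)$ such that $H(z)=b(v,m)+t$ and the cluster of $z$ reaches distance $m$ from $z$. This variable depends only on the signs seen by $B(v,3m)$, and its law does not depend on $v$. Set $\mu_k(m)=\sup_{t\in\mathbb Z}\|X(0,m,t)\|_k$.

For $z\in B(m)$, whether the cluster of $z$ reaches distance $m$ does not depend on the $m$ signs of $S_1$ on $[-3m,-2m]$. Given all the other signs, the probability that $H(z)=b(0,m)+t$ is at most $1/\sqrt m$. Therefore
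\begin{equation}\label{eq:first}
\mu_1(m)\leq Cm^{3/2}\theta(m)=m^{\delta+o(1)}.
\end{equation}

Let $K\geq2$ be an integer. The balls $B(u,m)$ with $u\in m\TT\cap B(Km)$ cover $B(Km)$, so
\[X(0,Km,t)\leq\sum_uX\bigl(u,m,t+b(0,Km)-b(u,m)\bigr).\]
Partition these centers $u$ into maximal arithmetic progressions with common difference $6m(1,1,-2)$. There are $O(K)$ progressions, since their first terms lie within $12m$ of the boundary, and each has at most $K$ terms.

Move along one progression. On arriving at $u$, reveal the signs of $S_1$ to the left of $u_1-3m$, those of $S_2$ to the left of $u_2-3m$, and those of $S_3$ to the right of $u_3+3m$. The revealed signs determine $b(0,Km)-b(u,m)$ and all earlier summands of the progression, and they are independent of the signs seen by $B(u,3m)$. So \eqref{eq:rosenthal} applies with $\alpha=\mu_1(m)$ and $\beta=\mu_k(m)$. Summing over the progressions gives
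\[\mu_k(Km)\leq C_k\bigl(K^2\mu_1(m)+K^{1+1/k}\mu_k(m)\bigr),\]
with $C_k$ independent of $K$. Let $k$ be any integer with $1+1/k<\delta$, and choose $K$ so large that $C_kK^{1+1/k}\leq K^\delta/2$. By \eqref{eq:first} and induction, $\mu_k(m)=O(m^{\delta+\varepsilon/2})$ as $m$ ranges over the powers of $K$.

Now consider a cluster in $B(n)$ of diameter at least $2$; any other cluster has at most three vertices. Its diameter lies in $[2m,2Km)$ for some power $m\leq n$ of $K$. It reaches distance $m$ from each of its vertices, and it is covered by $O(K^2)$ balls $B(u,m)$ centered at vertices $u\in B(n)$. Its size is thus at most $CK^2$ times one of the variables $X(u,m,t)$, where $|t|\leq12n$. There are $O(n^3\log n)$ such variables. By Markov's inequality, the probability that some cluster has more than $n^{\delta+\varepsilon}$ vertices is $O(n^{4-k\varepsilon/2})$. Since $k$ can be arbitrarily large, we are done.
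\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
The almost sure upper bounds follow from Proposition~\ref{prop:upper} and the Borel--Cantelli lemma.

Fix a small $\varepsilon>0$. For a large integer $m$, call a loop \dfn{good} if its diameter is in $[m,3m]$ and its length is at least $m^{\delta-\varepsilon}$. Let $N$ be the number of triangles of $B(m)$ crossed by good loops. The expected number of triangles of $B(m)$ crossed by loops with diameter in $[m,3m]$ is $6m^2q(m)=m^{2-\gamma+o(1)}$. By Proposition~\ref{prop:count}, the loops that are not good contribute at most $m^{1/2+\delta-\varepsilon+o(1)}=m^{2-\gamma-\varepsilon+o(1)}$. Hence
\begin{equation}\label{eq:good}
\EE N=m^{2-\gamma+o(1)}.
\end{equation}
We always have $N\leq6m^2$, and Propositions~\ref{prop:count} and~\ref{prop:upper} give $N\leq m^{2-\gamma+\varepsilon}$ with overwhelming probability. It follows that $\PP[N>0]\geq m^{-2\varepsilon}$ for large $m$. When $N>0$, there is a good loop in $B(5m)$.

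Take $m=\lfloor n^{1-3\varepsilon}\rfloor$. The ball $B(n)$ contains at least $cn^{3\varepsilon}$ balls of radius $5m$ centered at multiples of $10m(1,1,-2)$, and these balls see disjoint sets of signs. The probability that none of them contains a good loop is at most $\exp(-cn^\varepsilon)$, which is summable. So almost surely, for all large $n$, there is a loop in $B(n)$ of length at least $m^{\delta-\varepsilon}\geq n^{\delta-6\varepsilon}$. Its inner bordering cluster has at least one sixth as many vertices. This proves the almost sure lower bounds.

Finally, let $\mathcal C$ be the cluster of the origin. By \eqref{eq:good}, the triangle $\Delta_0$ is crossed by a good loop with probability $m^{-\gamma+o(1)}$, and in that case $\mathcal C$ borders the loop. Together with Proposition~\ref{prop:upper}, this gives
\[\PP\bigl[|\mathcal C|\geq m^{\delta-\varepsilon}/6\bigr]\geq m^{-\gamma-o(1)}\qquad\text{and}\qquad\PP\bigl[|\mathcal C|>m^{\delta+\varepsilon}\bigr]\leq\theta(m)+O(m^{-1})=m^{-\gamma+o(1)}.\]
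Letting $\varepsilon\to0$ yields $\PP[|\mathcal C|\geq s]=s^{-\gamma/\delta+o(1)}$.
\end{proof}

\section{Open problems}\label{sec:open}

We end with three directions for further work.

\subsection{The value of the exponent}
Does $\gamma$ have a closed form? It would already be interesting to decide rigorously whether it differs from the exponent $(5-\sqrt{17})/4$ of corner percolation.

\subsection{Sharper estimates}
Is $\theta(n)$ within a constant factor of $n^{-\gamma}$? A proof would probably need a way to join crossings of two nested annuli, which our argument avoids. One can also ask whether, with high probability, \emph{every} loop in $B(2n)$ of diameter at least $n$ has length $n^{\delta+o(1)}$. Proposition~\ref{prop:wiggle} gives only the lower bound $n^{1+\eta}$.

\subsection{More directions}
Pete \cite[Conjecture~1.3]{Pete} conjectured that the analogous models with four or more families of lines have the same scaling limit as critical percolation. No height function is known for these models, and our methods do not apply to them.

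\end{document}
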